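\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\vt{\vartheta}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}

\def\begproof{\noindent{\bf Proof.}\ }
\def\endproof{\quad\vrule height4pt width4pt depth0pt \medskip}

\title{Long Time Behavior of a Kinetic Model for Chemotaxis\\ for Every Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long time behavior of the kinetic chemotaxis model of Nouri and Schmeiser is determined for every
mass, every dimension, and all initial data with finite second order moments. Below a critical mass
$M_*<2$, rescaled solutions converge in $L^1$ to a self-similar profile. The spreading rate is found
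exactly, including its algebraic correction. Two further critical masses separate profiles with finite
variance from profiles with heavy tails. Above $M_*$, solutions converge exponentially to an aggregated
steady state. At $M_*$ they still converge, at the exact rate $t^{-1/2}$.
\end{abstract}

\section{Introduction}

Many cells release a chemical and move towards regions where it is abundant. This attraction competes
with the random part of their motion. A model of the process should tell which of the two wins, and what
the population looks like after a long time.

For the two-dimensional Patlak-Keller-Segel model the answer depends on the total mass. Subcritical
solutions spread in a self-similar way and supercritical ones blow up \cite{BDP}. The radial dynamics
has recently been classified for all masses \cite{BusCol}. Swimming bacteria are better described by
kinetic equations for velocity jump processes \cite{ODA,CMPS}, and for these much less is known. Blow-up
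for large mass occurs in some of them \cite{BouCal}. Convergence to an aggregated state has been proven
for a prescribed chemical concentration \cite{CRS,MisWen} and for a weakly nonlinear coupling
\cite{EvaYol}.

Nouri and Schmeiser \cite{NS} proposed a fully coupled kinetic model in which both dispersion and
aggregation should occur. Their Model A, written without parameters and in dimension $d\ge1$, is
\begin{equation}\label{model}
 \partial_t f+v\cdot\nabla_x f=S[\rho_f](x+v)\,\rho_f(x)-Mf\,,\qquad f(t=0)=f_I\ge0\,.
\end{equation}
Here $f(x,v,t)$ is the density of cells, $\rho_f=\int f\,dv$, and $M$ is the total mass. The
chemoattractant solves $-\Delta S+S=\rho$, that is, $S[\rho]=K*\rho$ with
$\hat K(\xi)=(1+|\xi|^2)^{-1}$. Throughout we assume
\begin{equation}\label{ass}
 \int f_I\,dx\,dv=M>0\,,\qquad \int(|x|^2+|v|^2)f_I\,dx\,dv<\infty\,,\qquad
 \int\Bigl(x+\frac vM\Bigr)f_I\,dx\,dv=0\,.
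\end{equation}
The last condition can always be achieved by a translation in $x$.

It is shown in \cite{NS}, for $d=1$, that the second order moments grow for $M<2$ and converge for
$M>2$, and that a steady state exists for $M>2$. The long time behavior of $f$ itself was left open.
We determine it for every mass. There are three critical masses
\[
 M_1\approx0.069\,,\qquad M_2\approx1.53\,,\qquad M_*\approx1.997\,.
\]
(The numerical values are not used in the proofs.) For $M<M_*$, the function $R^{2d}f(Rx,Rv,t)$
converges in $L^1$ to a profile of mass $M$. The radius $R=R(t)$ and the type of the spatial profile
are as follows, with numbers $c>0$ and $p\in(0,2]$ given in terms of $M$ by \eqref{cp} below.
\begin{center}
\begin{tabular}{lll}
mass & $R(t)$ & spatial profile\\ \hline
$M<M_1$ or $M_2<M<M_*$ & $t^{-3/(2p)}e^{ct}$ & mixture of $p$-stable laws, $p<2$\\
$M=M_1$ or $M=M_2$ & $t^{-1/4}e^{ct}$ & mixture of Gaussians\\
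$M_1<M<M_2$ & $e^{ct}$ & mixture of Gaussians, finite variance
\end{tabular}
\end{center}
For $d=1$ the profile is independent of $f_I$ up to a dilation. For $M>M_*$ the solution converges
exponentially in $L^1$ to a steady state. For $M=M_*$ its distance from the steady state is bounded
above and below by multiples of $t^{-1/2}$. No smallness, symmetry, or regularity of the data is needed.

In particular, the second order moments can be misleading. In the first line of the table the standard
deviation grows exponentially faster than the radius of the population. For $M_*\le M<2$ it grows
exponentially although the solution converges.

The closest earlier results concern spatially homogeneous equations of Kac and Maxwell type. The
spectral function used below goes back to Bobylev, Cercignani, and Gamba \cite{BCG}. The three scalings
in the table were found for such equations, with weak convergence, in \cite{BCG,BasLad} (no correction),
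\cite{BBM} (exponent $1/(2p)$), and \cite{BKM} (exponent $3/(2p)$). Additive noise is treated in
\cite{BLT,BDM}. In those equations the collision parameters are independent of the waiting times.
Sampling in time then gives an ordinary branching random walk, and \cite{BKM} uses the description of its
extremal particles \cite{Aid,Mad}. For \eqref{model} the parameters are sign changing functions of
the run time, so this reduction is not available. The construction of the steady state, on the other
hand, is a direct application of known results on smoothing transforms \cite{BLT,BurKol}, and no novelty
is claimed for it.

Our approach treats the Fourier transform of $\rho_f$ as a front in the variable $\log|\xi|$. The factor
$t^{-3/(2p)}$ is then Bramson's delay \cite{Bra}. As in the work of Nolen, Roquejoffre, and Ryzhik
\cite{NRR} on the Fisher-KPP equation, we first resolve the diffusive zone ahead of the front. We do this
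by regarding the nonlinearity as a source in a linear renewal equation on the whole line and taking the
odd part of the solution. (Related integral identities appear in \cite{BBD}.) The front itself is
recovered from the derivative martingale of \cite{LalSel,BigKyp}.

Section \ref{sec:cauchy} reduces the Cauchy problem to an equation for the macroscopic density. The
critical masses are identified in Section \ref{sec:masses}, and the linear estimates are proven in Section
\ref{sec:linear}. Section \ref{sec:disp} contains the main result, Theorem \ref{th:disp} on
dispersion. Convergence for $M\ge M_*$ is Theorem \ref{th:conv} in Section \ref{sec:conv}.
The letters $C$ and $\delta$ denote positive constants, which may depend on $M$, $d$, $f_I$ and may
change from line to line.

\section{The Cauchy problem}\label{sec:cauchy}

Set $\mathcal B_s[\rho,S](x,v)=\rho(x-sv)S(x+(1-s)v)$. The underlying substitution has Jacobian one, so
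$\|\mathcal B_s[\rho,S]\|_1=\|\rho\|_1\|S\|_1$. The mild form of \eqref{model} is
\begin{equation}\label{mild}
 f(t)=e^{-Mt}f_I(x-tv,v)+\int_0^te^{-Ms}\,\mathcal B_s[\rho_f(t-s),K*\rho_f(t-s)]\,ds\,.
\end{equation}
The contraction argument and the moment computations of \cite[Sections 2 and 3]{NS} carry over to every
dimension. They give a unique solution $f\in C([0,\infty);L^1_+(\R^{2d}))$ of mass $M$, whose second
order moments are bounded on bounded time intervals. By \eqref{ass} its center of mass is
$\bar xe^{-Mt}$, where $\bar x=M^{-1}\int xf_I\,dx\,dv$. We work with the centered probability density and its
Fourier transform,
\[
 \varrho(x,t)=M^{-1}\rho_f(x+\bar xe^{-Mt},t)\,,\qquad \phi(t,\xi)=\int e^{-i\xi\cdot x}\varrho(x,t)\,dx\,,
\]
and put $\phi=1$ for $t<0$.

Let $\tau$, $\zeta$, $N$, $(X_I,V_I)$ be independent. The variables $\tau$ and $\zeta$ are exponential
with rates $M$ and $1$, $N$ is a standard Gaussian vector, and $(X_I,V_I)$ has density $f_I/M$. Then
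$L=\sqrt{2\zeta}\,N$ has density $K$. Define $w_1=1-\tau$, $w_2=\tau$,
$\Theta_t=\bar xe^{-Mt}(e^{M\tau}-1)$, and
\[
 B_t=\begin{cases}\tau L+\Theta_t&\text{if }\tau\le t\,,\\ X_I+tV_I-\bar xe^{-Mt}&\text{if }\tau>t\,.\end{cases}
\]
Using $\E V_I=-M\bar x$ one finds
\begin{equation}\label{B}
 \E B_t=0\,,\qquad |B_t|\le\bar B:=\tau|L|+|\bar x|+|X_I|+\tau|V_I|\,,\qquad \E\bar B^2<\infty\,.
\end{equation}

Attach independent copies $\tau_\nu,\zeta_\nu,\dots$ of these variables to the finite words $\nu$ in the letters
$1,2$, with $\tau_\emptyset=\tau$. The length of $\nu$ is denoted by $|\nu|$. Define birth times and weights by
\[
 b_\emptyset=0\,,\quad w_\emptyset=1\,,\qquad b_{\nu1}=b_{\nu2}=b_\nu+\tau_\nu\,,\qquad
 w_{\nu1}=(1-\tau_\nu)w_\nu\,,\quad w_{\nu2}=\tau_\nu w_\nu\,.
\]
The $b_\nu$ are the birth times of a Yule process, so $\E\#\{\nu:b_\nu\le t\}<\infty$. Finally, let
\[
 Q_t=\sum_{\nu:\ b_\nu+\tau_\nu\le t}w_\nu^2\tau_\nu^2\zeta_\nu\,,\qquad \phi^0(t,\xi)=\E e^{-Q_t|\xi|^2}\,.
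\]

\begin{Lem}\label{lem:rep}
For $t\ge0$,
\begin{equation}\label{F}
 \phi(t,\xi)=\E\bigl[e^{-i\xi\cdot B_t}\,\phi(t-\tau,w_1\xi)\,\phi(t-\tau,w_2\xi)\bigr]\,.
\end{equation}
The function $\phi^0$ solves \eqref{F} with $X_I=V_I=\bar x=0$. Moreover,
\begin{equation}\label{smooth}
 |\phi|\le\phi^0\,,\qquad \|\varrho(\cdot+z,t)-\varrho(\cdot,t)\|_1\le\E\min\{2,|z|Q_t^{-1/2}\}\,.
\end{equation}
\end{Lem}

\begproof
Write $x=(1-s)(x-sv)+s(x+(1-s)v)$ in \eqref{mild}, take the Fourier transform, and subtract the centers
of mass. This gives \eqref{F}. By iteration, $\varrho(t)$ is the law of
$\sum_{b_\nu\le t}w_\nu B^\nu_{t-b_\nu}$, where $B^\nu$ is the copy of $B$ at $\nu$. Conditionally on all
variables except the $N_\nu$, this sum is Gaussian with covariance $2Q_t\,{\rm Id}$. Its conditional mean
is zero if $X_I=V_I=\bar x=0$. The remaining assertions follow.
\endproof

\section{Critical masses}\label{sec:masses}

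For $q\ge0$ and $\lambda>-M$ let
\[
 m(q,\lambda)=\E\bigl[e^{-\lambda\tau}(|w_1|^q+|w_2|^q)\bigr]
 =M\int_0^\infty e^{-(M+\lambda)s}\bigl(|1-s|^q+s^q\bigr)ds\,.
\]
This function is strictly convex in $(q,\lambda)$ and decreases from $\infty$ to $0$ in $\lambda$. Hence
$m(q,\Lambda(q))=1$ defines a smooth, strictly convex function $\Lambda>-M$ with $\Lambda(0)=M$. Since
$q\Lambda'(q)-\Lambda(q)$ is strictly increasing and negative at $0$, there is a unique $p\in(0,2]$ with
\begin{equation}\label{cp}
 c:=\min_{0<q\le2}\frac{\Lambda(q)}q=\frac{\Lambda(p)}p\,.
\end{equation}
We have $p<2$ if and only if $2\Lambda'(2)>\Lambda(2)$, and in this case $\Lambda'(p)=c$.

\begin{The}\label{th:masses}
There are numbers $0<M_1<M_2<M_*<2$ with the following properties.

\noindent a) $2\Lambda'(2)-\Lambda(2)$ is positive for $M\in(0,M_1)\cup(M_2,2]$, zero for
$M\in\{M_1,M_2\}$, and negative for $M\in(M_1,M_2)$.

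\noindent b) $c$ is positive for $M<M_*$, zero for $M=M_*$, and negative for $M>M_*$.

\noindent Furthermore, for every mass, $\Lambda(q)\le0$ implies $q>1$.
\end{The}

\begproof
a) With $\mu=M+\Lambda(2)$, the equation $m(2,\Lambda(2))=1$ reads $M=\mu^3/(\mu^2-2\mu+4)$. This is an
increasing bijection of $(0,\infty)$ which fixes $2$, and $\Lambda(2)=2\mu(2-\mu)/(\mu^2-2\mu+4)$.
The sign of $2\Lambda'(2)-\Lambda(2)$ is that of $\partial_qm+\frac12\Lambda(2)\partial_\lambda m$ at
$(2,\Lambda(2))$. This expression equals $M\mu^{-3}H(\mu)$, where
\[
 H(\mu)=\mu^3\int_0^\infty e^{-\mu s}\ell(s)\,ds-\frac{(2-\mu)(\mu^2-4\mu+12)}{\mu^2-2\mu+4}\,,\qquad
 \ell(s)=s^2\log s+(s-1)^2\log|s-1|\,.
\]
With Euler's constant $\gamma_E$, the first term of $H$ is
\[
 2(1+e^{-\mu})\Bigl(\frac32-\gamma_E-\log\mu\Bigr)-\mu^3e^{-\mu}\sum_{n\ge0}\frac{\mu^n}{n!\,(n+3)^2}\,.
\]
Therefore $H(0+)=\infty$, $H(1)<2.6-3<0$, and $H(2)>0.52-0.41>0$.

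To count the zeros of $H$ we integrate by parts, using $\ell(0)=0$ and $\ell'(0)=-1$:
\[
 \frac{\mu^2-2\mu+4}{\mu^3}H(\mu)=\int_0^\infty e^{-\mu s}\kappa(s)\,ds=\mu\int_0^\infty e^{-\mu s}\kappa_1(s)\,ds\,,
\]
where $\kappa_1(s)=\int_0^s\kappa$ and
\[
 \kappa(s)=(4s^2-4s+2)\log s+\bigl(4(s-1)^2-4(s-1)+2\bigr)\log|s-1|+2+16s-12s^2\,.
\]
As $\kappa<0$ near $0$, we have $H(\mu)<0$ for large $\mu$. The second derivative
\[
 \kappa''(s)=8\log|s(s-1)|-\frac4s-\frac2{s^2}-\frac4{s-1}-\frac2{(s-1)^2}
\]
is negative on $(0,1)$ and strictly increasing on $(1,\infty)$. On $(0,1)$ the function $\kappa$ is thus
concave, and it tends to $-\infty$ at both ends. Since $\kappa_1(1)=10/9$, the function $\kappa_1$
changes sign exactly once there. On $(1,5/4]$ we have $\kappa(s)\ge3+2\log(s-1)$, which gives
$\kappa(5/4)>0$ and $\kappa_1\ge10/9-2/e>0$. By Rolle's theorem $\kappa$ has at most three zeros in
$(1,\infty)$, and one of them lies in $(1,5/4)$. So $\kappa_1$, which is positive and increasing at
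$5/4$, changes sign at most twice beyond this point.

A Laplace transform has at most as many real zeros as the transformed function has sign changes
\cite[Part V, Problem 80]{PolSze}. Hence $H$ has exactly one zero in each of $(0,1)$, $(1,2)$, and
$(2,\infty)$. The first two define $M_1$ and $M_2$.

b) The sign of $\Lambda(q)$ is that of $m(q,0)-1$. For $q\le1$ it is positive, because
$|1-s|^q+s^q\ge1$, strictly for $s>1$. For $q>1$,
\[
 m(q,0)=\E\bigl[|1-\zeta/M|^q+(\zeta/M)^q\bigr]
\]
is a strictly convex function of $1/M$ with value $1$ at $0$. So if $c\le0$ for some mass, then $c<0$
for all larger masses. Now $c$ is continuous in $M$. At $M_2$ we have $c=\Lambda(2)/2>0$. At $M=2$ we have
$p<2$ and thus $c<\Lambda(2)/2=0$. This proves b).
\endproof

The number $\Lambda(2)$ is the growth rate of the second order moments found in \cite{NS} for $M<2$.

\section{A linear renewal equation}\label{sec:linear}

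In this section $M\le M_*$, so that $c\ge0$. Put $y_\nu=cb_\nu-\log|w_\nu|$. Since $m(p,pc)=1$, the formula
\[
 \E F(T,Y)=\E\sum_{j=1,2}e^{-py_j}F(\tau,y_j)
\]
defines the law of a random vector $(T,Y)$. It has a finite exponential moment, and $T>0$. Let $(T_n,Y_n)$
be the random walk with this step, started at $0$. By induction,
\begin{equation}\label{m21}
 \E\sum_{|\nu|=n}e^{-py_\nu}F\bigl((b_{\nu'},y_{\nu'})_{\nu'\le\nu}\bigr)=\E F\bigl((T_j,Y_j)_{j\le n}\bigr)\,,
\end{equation}
where $\nu'\le\nu$ means that $\nu'$ is an initial segment of $\nu$. We have
$\E Y=|\partial_\lambda m(p,pc)|\,(c-\Lambda'(p))$. By Theorem \ref{th:masses}, $\E Y>0$ for $M_1<M<M_2$, and
$\E Y=0$ otherwise.

We need the following facts for $\E Y=0$. Let $y\ge0$ and $\varsigma=\min\{n:y+Y_n<0\}$. Then
\begin{equation}\label{ballot}
 \Pr(\varsigma>n)\le\frac{C(1+y)}{\sqrt n}\,,\qquad \E\sum_{n<\varsigma}e^{-\delta(y+Y_n)}\le C_\delta\,,
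\end{equation}
with constants independent of $y$; see \cite{Koz} and \cite[Section 2]{BurKol}, respectively. The same holds
for $-Y$. Optional stopping at $\varsigma\wedge n$ gives
\begin{equation}\label{stop}
 \E[y+Y_n;\,\varsigma>n]\ge y\,,\qquad \E[(y+Y_n)^2;\,\varsigma>n]\le y^2+C(1+y)\sqrt n\,.
\end{equation}
By the exponential Chebyshev inequality, there is $\eps_0>0$ such that
\begin{equation}\label{ld}
 \Pr(T_{2n+12}>t/4)\le Ce^{-\delta t}\qquad\text{for }n\le\eps_0t\,.
\end{equation}

All functions of $(t,y)$ below vanish for $t<0$ and are bounded when $t$ stays bounded. Let
\[
 PU(t,y)=\E\,U(t-T,y+Y)\,,\qquad G=\sum_{n\ge0}P^n\,.
\]
Since $T_n\to\infty$, the equation $U=PU+g$ is equivalent to $U=Gg$, and $U\le PU+g$ implies $U\le Gg$.
A renewal measure gives uniformly bounded mass to unit intervals. Therefore
\begin{equation}\label{ren}
 |h|\le Ce^{-\delta t}\quad\Longrightarrow\quad |Gh|\le C\,.
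\end{equation}

\begin{Lem}\label{lem:green}
The sum of the laws of $(T_n,Y_n)$, $n\ge12$, has a density $\Gamma(t,z)$. It satisfies
\begin{equation}\label{green}
 \int\Gamma(t,z)e^{ikz}dz=\ind_{|k|\le k_0}\,a(k)e^{t\psi(k)}+O\Bigl(\frac{e^{-\delta t}}{1+k^2}\Bigr)
\end{equation}
for some $k_0>0$. The functions $a,\psi$ are smooth, $a(-k)=\overline{a(k)}$,
$\psi(-k)=\overline{\psi(k)}$, $a(0)>0$, and
\[
 \psi(k)=i\beta k-\tfrac12\sigma^2k^2+O(|k|^3)\,,\qquad \re\psi(k)\le-\delta k^2\,,\qquad
 \beta=\E Y/\E T\,,\quad\sigma>0\,.
\]
In particular, $\Gamma(t,z)\le C(1+t)^{-1/2}$.
\end{Lem}

\begproof
For $k\in\R$ and $-M/2\le\re\lambda\le1$ consider
\[
 \chi(\lambda,k)=\E e^{-\lambda T+ikY}=M\int_0^\infty e^{-\omega s}\bigl(s^{p-ik}+|1-s|^{p-ik}\bigr)ds\,,\qquad
 \omega=M+\lambda+(p-ik)c\,.
\]
An integration by parts gives $|\chi|\le C(1+|k|)/|\omega|$. On each interval $(j,j+1)$ the phases of both
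terms have second derivatives of modulus at least $|k|/(j+1)^2$, while the amplitudes and their
variations are exponentially small in $j$. Van der Corput's lemma gives $|\chi|\le C(1+|k|)^{-1/2}$. We
use the first bound if $|\omega|>(1+|k|)^{3/2}$ and the second one otherwise, and obtain
\[
 |\chi(\lambda,k)|^{12}\le C(1+|\lambda|+|k|)^{-4}\,.
\]
By Fourier-Laplace inversion $\Gamma$ exists and is continuous, and the left hand side of \eqref{green} equals
\[
 \frac1{2\pi i}\int_{\re\lambda=1}e^{\lambda t}\frac{\chi(\lambda,k)^{12}}{1-\chi(\lambda,k)}\,d\lambda\,.
\]
The functions $1$, $s$, $\log s$ are linearly independent. Hence $|\chi|<1$ for $\re\lambda\ge0$, except at
$(\lambda,k)=(0,0)$. At this point $\partial_\lambda\chi=-\E T\ne0$. So the nearby zeros of $1-\chi$ are
simple and form a smooth curve $\lambda=\psi(k)$. Taylor expansion gives the stated form of $\psi$, with
$\sigma^2=\E(Y-\beta T)^2/\E T$.

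By compactness and the decay of $\chi$, there are no other zeros in a strip
$-\delta_1\le\re\lambda\le1$. Choose $k_0$ so small that $|\psi(k)|\le\delta_1/2$ and
$\re\psi(k)\le-\sigma^2k^2/4$ for $|k|\le k_0$. For these $k$ we move the contour to $\re\lambda=-\delta_1$.
The residue is $a(k)e^{t\psi(k)}$ with $a(k)=-1/\partial_\lambda\chi(\psi(k),k)$. For $|k|>k_0$, the function
$1-\chi$ is bounded away from zero in a strip $-\delta_2\le\re\lambda\le1$, and we move the contour to
its left edge. This proves \eqref{green}.
\endproof

The next lemma turns a bound for negative $y$ into decay in time. Its proof uses the usual splitting of
a killed random walk into three parts, as in the ballot estimates quoted in \cite{AidShi}.

\begin{Lem}\label{lem:decay}
Let $\E Y=0$, $0\le U\le2e^{py}$, and $U\le PU+h$ with $h\ge0$.

\noindent a) If $h\le Ce^{-\delta(t+|y|)}$, then $U\le C'(1+|y|)(1+t)^{-4/3}$.

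\noindent b) If $h\le Ce^{-\delta t}$, then $U\le C'(1+|y|)(1+t)^{-1/3}$.

\noindent The constant $C'$ depends only on $C$, $\delta$, and $M$.
\end{Lem}

\begproof
By \eqref{ren} $U$ is bounded, so we may fix a large $t$. Let $l=(2/p)\log t$, $n=\lfloor\eps_0t\rfloor$,
and $\tilde Pg=\ind_{y\ge-l}P(\ind_{y\ge-l}\,g)$. We iterate the inequality for $U$ until the walk enters
$\{y<-l\}$, where $U\le2t^{-2}$. This gives $U\le2t^{-2}+\sum_j\tilde P^jh$. By \eqref{ld}, the terms
with $j<2n+12$ are exponentially small at time $t$. Thus
\[
 U(t,y)\le Ct^{-2}+\bigl(\tilde P^nP^{12}Gh_n\bigr)(t,y)\,,\qquad h_n=\tilde P^nh\,.
\]
We have $P^{12}Gh_n\le Gh\le C$ and, by \eqref{ballot}, $\tilde P^n1\le C(l+|y|)t^{-1/2}$. This proves b).

In case a), reversing the order of the steps gives
\[
 \iint h_n\,ds\,dz=\iint h(s,z)\,\Pr\bigl(z-Y_j\ge-l\text{ for all }j\le n\bigr)\,ds\,dz\le Clt^{-1/2}\,.
\]
By \eqref{ld}, the integral of $h_n$ over $s>t/2$ is exponentially small. The bound on $\Gamma$ now shows
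$P^{12}Gh_n\le Cl/t$ at all times $\ge3t/4$. Using \eqref{ld} once more, we obtain
$U(t,y)\le Cl(l+|y|)t^{-3/2}$.
\endproof

We call $h$ a \emph{step source} if $|h|\le Ce^{-\delta t}$ and if, for every $t$, $h(t,y)$ tends to $0$ as
$y\to-\infty$ and to a limit $h_\infty(t)$ as $y\to+\infty$. Define
\[
 \Phi_{3/2}(z)=z_+e^{-z^2/(2\sigma^2)}\,,\qquad \Phi_{1/2}(z)=\int_0^{z_+}e^{-r^2/(2\sigma^2)}dr\,.
\]
Both functions satisfy $|\Phi(z)-z_+|\le Cz^2$.

\begin{Lem}\label{lem:asy}
Let $g$ be real and let $h$ be a real step source.

\noindent a) Let $\E Y=0$, $|g|\le C(1+t)^{-5/4}e^{-\delta|y|}$, $U=Gg$, and
$\sup_{y\le0}|U(t,y)|=o(1/t)$. Then, as $t\to\infty$,
\[
 \sup_y\bigl|tU(t,y)-\alpha\Phi_{3/2}(y/\sqrt t)\bigr|\to0\,,\qquad
 \alpha=\sqrt{2/\pi}\;a(0)\,\sigma^{-3}\iint y\,g\,dt\,dy\,.
\]
b) Let $\E Y=0$, $|g|\le C(1+t)^{-1/4}e^{-\delta|y|}$, $U=G(h+g)$, and $\sup_{y\le0}|U(t,y)|=o(1)$. Then
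\[
 \sup_y\bigl|U(t,y)-\alpha\Phi_{1/2}(y/\sqrt t)\bigr|\to0\,,\qquad
 \alpha=\sqrt{2/\pi}\;a(0)\,\sigma^{-1}\int h_\infty\,dt\,.
\]
c) Let $\E Y>0$, $|g|\le Ce^{-\delta|y|}$, and $U=G(h+g)$. Then $U(t,y)\to\alpha=a(0)\int h_\infty\,dt$ as
$\min\{t,y\}\to\infty$.
\end{Lem}

\begproof
Let first $\E Y=0$ and $|g|\le C(1+t)^{-\gamma}e^{-\delta|y|}$ with $\gamma\in\{1/4,5/4\}$. By Lemma
\ref{lem:green}, uniformly in $y$,
\begin{equation}\label{Gg}
 Gg(t,y)=\frac1{2\pi}\int_0^t\!\int_{|k|\le k_0}J\,e^{iky}\,dk\,ds+O(t^{-\gamma})\,,\qquad
 J=a(k)e^{(t-s)\psi(k)}\int e^{-ikz}g(s,z)\,dz\,.
\end{equation}
Since $\re J$ is even and $\im J$ is odd in $k$,
\begin{equation}\label{odd}
 Gg(t,y)-Gg(t,-y)=-\frac1\pi\int_0^t\!\int_{|k|\le k_0}\im J\,\sin(ky)\,dk\,ds+O(t^{-\gamma})\,.
\end{equation}
Because $\im\psi=O(|k|^3)$, the imaginary part gains a factor $k$:
\[
 |J|\le C(1+s)^{-\gamma}e^{-\delta(t-s)k^2}\,,\qquad |\im J|\le C(1+s)^{-\gamma}|k|\,e^{-\delta(t-s)k^2}\,.
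\]
The inner integrals in \eqref{Gg} and \eqref{odd} are therefore bounded by $C(1+s)^{-\gamma}$ times
$(1+t-s)^{-1/2}$ and $(1+t-s)^{-1}$, respectively.

a) The times $s>t/2$ contribute $o(t^{-1/2})$ to \eqref{Gg} and $o(t^{-1})$ to \eqref{odd}. For $s<t/2$ we
substitute $k=k'/\sqrt t$ and use dominated convergence. Formula \eqref{Gg} shows that
$\sqrt t\,U(t,0)$ converges to a positive multiple of $\iint g$. Hence $\iint g=0$. Next,
\[
 \sqrt t\,\im J\to e^{-\sigma^2k'^2/2}\Bigl(\Pi(k')\int g(s,z)\,dz-a(0)k'\int z\,g(s,z)\,dz\Bigr)\,,
\]
with a polynomial $\Pi$ independent of $s$. The first term disappears after integration in $s$. Thus,
uniformly in $z$,
\[
 t\bigl(U(t,z\sqrt t)-U(t,-z\sqrt t)\bigr)\to
 \frac{a(0)}\pi\iint y\,g\,dt\,dy\int k'e^{-\sigma^2k'^2/2}\sin(k'z)\,dk'=\alpha ze^{-z^2/(2\sigma^2)}\,.
\]
The assumption on $U$ for $y\le0$ completes the proof of a).

b) For either value of $\E Y$ and fixed $s$, consider the image of $\Gamma(t-s,z)\,dz$ under
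$z\mapsto(z-\beta t)/\sqrt t$. By \eqref{green} and L\'evy's theorem it converges to $a(0)$ times the centered
Gaussian law with variance $\sigma^2$. The distribution functions converge uniformly, and the total masses
are bounded. Dominated convergence in $s$ gives, uniformly in $y$,
\begin{equation}\label{Gh}
 Gh(t,y)=\frac{a(0)}{\sqrt{2\pi}\,\sigma}\int h_\infty\,ds\int_{-\infty}^{(y+\beta t)/\sqrt t}e^{-r^2/(2\sigma^2)}dr+o(1)\,.
\end{equation}
In case b) we have $\beta=0$, and \eqref{odd} is $O(t^{-1/4}\log t)$. So
$U(t,y)-U(t,-y)=\alpha\Phi_{1/2}(y/\sqrt t)+o(1)$ uniformly for $y\ge0$, and the claim follows.

c) For small $\delta$ we have $\E e^{-\delta Y}<1$, whence $|Gg|\le Ce^{-\delta y}$. Now use \eqref{Gh} with $\beta>0$.
\endproof

The sign of $w_1$ enters through the operator
\[
 P'U(t,y)=\E\sum_{j=1,2}{\rm sign}(w_j)\,e^{-py_j}\,U(t-\tau,y+y_j)\,.
\]

\begin{Lem}\label{lem:sign}
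The operator $\sum_{n\ge0}P'^n$ is the convolution with a signed measure whose total variation has a finite
exponential moment.
\end{Lem}

\begproof
The kernel of $P'^2$ is a difference of two nonnegative measures whose sum is the law of $(T_2,Y_2)$. Use
the coordinates $(b_\nu,|w_\nu|)$, and let $s_1,s_2$ be the two run times, so that $b_\nu=s_1+s_2$.
The branch $w_\nu=s_1s_2$ contributes a positive density on $\{0<|w_\nu|<b_\nu^2/4\}$. The branch
$w_\nu=(1-s_1)s_2$, $s_1>1$, contributes a negative density on $\{b_\nu>1,\ 0<|w_\nu|<(b_\nu-1)^2/4\}$.
These sets overlap, so the total variation of the kernel is less than one. This remains true with the
submultiplicative weight $e^{\delta(t+|z|)}$ if $\delta$ is small. Now sum the geometric series.
\endproof

\section{Dispersion for subcritical mass}\label{sec:disp}

Let $M<M_*$ and
\[
 R(t)=t^{-\vt/p}e^{ct}\,,\qquad
 \vt=\begin{cases}3/2&\text{for }M\in(0,M_1)\cup(M_2,M_*)\,,\\ 1/2&\text{for }M\in\{M_1,M_2\}\,,\\
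 0&\text{for }M\in(M_1,M_2)\,.\end{cases}
\]
Thus $p<2$ for $\vt=3/2$, and $p=2$ otherwise. The profile involves the random variable
\[
 Z=\lim_{n\to\infty}\sum_{|\nu|=n}e^{-py_\nu}\quad(\vt=0)\,,\qquad
 Z=\lim_{n\to\infty}\sum_{|\nu|=n}y_\nu e^{-py_\nu}\quad(\vt>0)\,.
\]
Almost surely the limit exists, $0<Z<\infty$, and $\min_{|\nu|=n}y_\nu\to\infty$. For $\E Y>0$ this follows from
Biggins' theorem \cite{Big}, which also gives $\E Z=1$. For $\E Y=0$ it is the theorem of Biggins and
Kyprianou \cite{BigKyp}; see \cite[Section 1 and Theorem B]{AidShi}. Their integrability conditions hold
because $\sum_{j=1,2}(1+y_j^2)e^{-py_j}$ has finite moments of all orders. The law of $Z$ depends only on $M$.

\begin{The}\label{th:disp}
Let $M<M_*$ and let \eqref{ass} hold. There is a continuous, even function $A$ on $\R^d$, homogeneous of
degree $p$ and positive for $\xi\ne0$, such that
\[
 \lim_{t\to\infty}\int\bigl|R(t)^{2d}f\bigl(R(t)x,R(t)v,t\bigr)-f_*(x,v)\bigr|\,dx\,dv=0\,,
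\]
where
\[
 f_*=\int_0^\infty e^{-Ms}\,\mathcal B_s[\rho_*^s,\rho_*^s]\,ds\,,\qquad \rho_*^s(x)=e^{dcs}\rho_*(e^{cs}x)\,,\qquad
 \hat\rho_*(\xi)=M\,\E e^{-ZA(\xi)}\,.
\]
The function $\rho_*$ is the macroscopic density of $f_*$, and $e^{-A}$ is the Fourier transform of a
symmetric $p$-stable law.
\end{The}

The initial datum enters only through $A$, which is a multiple of $|\xi|^p$ if $d=1$. The profile $\rho_*$
has finite variance for $\vt=0$ and an infinite moment of order $p$ for $\vt=3/2$.\medskip

\begproof
{\it Step 1: small frequencies.} Let $u=1-\phi$. Fix a unit vector $\theta$ and set, for $t\ge0$,
\[
 U(t,y)=e^{py}u(t,\xi)\,,\qquad \xi=e^{-ct-y}\theta\,,\qquad u_j=u(t-\tau,w_j\xi)\,.
\]
The constants below do not depend on $\theta$. We have $|U|\le2e^{py}$. Since $\varrho$ is centered with
locally bounded variance, $U$ is bounded for bounded $t$. Moreover, $e^{py}u_j$ equals
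$e^{-py_j}U(t-\tau,y+y_j)$ if $w_j>0$, and its complex conjugate if $w_j<0$. Therefore \eqref{F} becomes
\begin{equation}\label{U}
 U=P\re U+iP'\im U+h-\mathcal N\,,
\end{equation}
with
\[
 h=e^{py}\,\E\bigl[1-e^{-i\xi\cdot B_t}\bigr]\,,\qquad
 \mathcal N=e^{py}\,\E\bigl[(1-e^{-i\xi\cdot B_t})(u_1+u_2)+e^{-i\xi\cdot B_t}u_1u_2\bigr]\,.
\]
Since $|\phi|\le1$, we have $|1-(1-u_1)(1-u_2)|\le|u_1|+|u_2|$. So \eqref{F} also gives
\begin{equation}\label{Uabs}
 |U|\le P|U|+|h|\,.
\end{equation}

By \eqref{B}, $|h|\le Ce^{py}|\xi|^q$ for all $q\in[0,2]$. If $p<2$, taking $q$ on both sides of $p$
shows $|h|\le Ce^{-\delta(t+|y|)}$. If $p=2$, then $h$ is a step source with
\begin{equation}\label{hinf}
 h_\infty(t)=\tfrac12e^{-2ct}\,\E(\theta\cdot B_t)^2\ge e^{-2ct}\,\E[\tau^2;\,\tau\le t]\,.
\end{equation}
In both cases $|U|\le C$ by \eqref{Uabs} and \eqref{ren}. This means $|u_j|\le Ce^{-py}e^{-py_j}$. For
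$y\ge0$ we combine this with $|1-e^{-i\xi\cdot B_t}|\le e^{-y}\bar B$, and for $y\le0$ we use $|u_j|\le2$.
The result is
\[
 |\mathcal N|\le Ce^{-\delta|y|}\,,\qquad\text{and clearly}\qquad |\mathcal N|\le4P|U|\,.
\]
For $\vt>0$, Lemma \ref{lem:decay} bounds $|U|$, and hence $P|U|$, by $C(1+|y|)(1+t)^{1/6-\vt}$.
Interpolating with the exponential bounds in $y$, we get
\[
 |\mathcal N|\le C(1+t)^{1/4-\vt}e^{-\delta|y|}\,,\qquad \sup_{y\le0}|U(t,y)|\le C(1+t)^{1/4-\vt}\,.
\]
So Lemma \ref{lem:asy} applies to $\re U=G\re(h-\mathcal N)$ in all three cases. By \eqref{U} and Lemma
\ref{lem:sign}, $\im U$ is $O(t^{1/4-\vt})$ for $\vt>0$, and $O(e^{-\delta t}+e^{-\delta|y|})$ for $\vt=0$.
We conclude that there is a bounded, real, even function $\alpha=\alpha(\theta)$ such that
\begin{equation}\label{edge}
 \begin{aligned}
 &\sup_y\bigl|t^{\vt-1/2}U(t,y)-\alpha\Phi_\vt(y/\sqrt t)\bigr|\to0\quad\text{as }t\to\infty&&(\vt>0)\,,\\
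 &U(t,y)\to\alpha\quad\text{as }\min\{t,y\}\to\infty&&(\vt=0)\,.
 \end{aligned}
\end{equation}

{\it Step 2: positivity of $\alpha$.} For $p=2$ this follows from \eqref{hinf}. For $p<2$ we compare with a
problem whose source is small. With $y=-ct-\log|\xi|$, let $I$ be the indicator of
$\{1\le\tau\le t\le2,\ 1\le y\le2\}$. Let $\phi^\eps$ solve \eqref{F} with $e^{-i\xi\cdot B_t}$ replaced
by $1-\eps I$. Both $\phi^0$ and $\phi^\eps$ are obtained as decreasing limits of Picard iterates
starting from $1$. If $I=1$, then $\tau|\xi|\ge e^{-2c-2}$, and so $\hat K(\tau\xi)\le1-\eps$ for small
$\eps$. Comparing the iterates and using \eqref{smooth}, we find $|\phi|\le\phi^0\le\phi^\eps\le1$. In the notation of Step 1,
\[
 0\le U^\eps\le\re U\,.
\]

The estimates of Step 1 apply to $U^\eps$, with constants independent of $\eps$. The source is $\eps h^1$,
where $h^1=e^{py}\E I\ge0$ is supported in $[1,2]^2$. Hence $U^\eps\le\eps Gh^1\le C\eps$. The nonlinear
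term is
\[
 \mathcal N^\eps=e^{py}\,\E\bigl[\eps I(u_1^\eps+u_2^\eps)+(1-\eps I)u^\eps_1u^\eps_2\bigr]\ge0\,.
\]
As $e^{-y_2}=\tau e^{-c\tau}$ is bounded, we have $u_2^\eps\le C\eps e^{-py}$, and thus
$\mathcal N^\eps\le C\eps e^{-py}PU^\eps$. Dropping the nonnegative contribution of $y<0$, we obtain
\[
 \frac1\eps\iint y\,(\eps h^1-\mathcal N^\eps)\,dt\,dy\ge\iint y\,h^1\,dt\,dy
 -C\iint_{y>0}ye^{-py}\min\Bigl\{\eps,\frac{1+y}{(1+t)^{4/3}}\Bigr\}\,dt\,dy\,.
\]
The last integral tends to $0$ with $\eps$. So for small $\eps$ the constant $\alpha^\eps$ of Lemma
\ref{lem:asy} a) is positive, and $\alpha(\theta)\ge\alpha^\eps>0$.\smallskip

{\it Step 3: the limit of the Fourier transform.} Now fix $\xi=r\theta$ with $r>0$. Let $\xi_t=\xi/R(t)$ and
$A(\xi)=\alpha(\theta)r^p$. Omitting the factor $e^{-i\xi\cdot B_t}$ in \eqref{F} causes an error of at most
$|\xi|\,\E\bar B$. After $n$ iterations,
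\[
 \Bigl|\phi(t,\xi_t)-\E\prod_{|\nu|=n}(1-u_\nu)\Bigr|\le C|\xi_t|\sum_{j<n}m(1,0)^j\,,\qquad
 u_\nu=u(t-b_\nu,w_\nu\xi_t)\,.
\]
We shall take $n=n(t)\to\infty$ with $n=o(t)$. Then the right hand side tends to zero, since $c>0$. Up to
complex conjugation,
\[
 u_\nu=r^pt^\vt e^{-py_\nu}\,U(t-b_\nu,y_\nu-l_t)\,,\qquad l_t=\log(rt^{\vt/p})\,.
\]
Since $\Pr(\max_{|\nu|=n}b_\nu>4n/M)\le4^ne^{-2n}$, we may restrict attention to the event that
$b_\nu\le4n/M=o(t)$ and $y_\nu\ge0$ for all $|\nu|=n$. Its probability tends to one.

Put $z_\nu=A(\xi)e^{-py_\nu}$ if $\vt=0$, and $z_\nu=A(\xi)y_\nu e^{-py_\nu}$ if $\vt>0$. We claim that, for a
suitable $n(t)$,
\begin{equation}\label{claim}
 \sum_{|\nu|=n}|u_\nu-z_\nu|\to0\quad\text{in probability.}
\end{equation}
For $\vt=0$ this follows from \eqref{edge} and $\min_{|\nu|=n}y_\nu\to\infty$. For $\vt>0$, \eqref{edge} gives
a function $\eps(t)\to0$ such that
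\[
 |s^\vt U(s,y)-\alpha y_+|\le\eps(t)\sqrt t+Cy^2/\sqrt t\qquad\text{for }t/2\le s\le t\,,\ y\in\R\,.
\]
Consequently,
\begin{equation}\label{err}
 \sum_{|\nu|=n}\bigl|(1-b_\nu/t)^\vt u_\nu-z_\nu\bigr|\le C\bigl(\eps(t)\sqrt t+\log t\bigr)\sum_{|\nu|=n}e^{-py_\nu}
 +\frac C{\sqrt t}\sum_{|\nu|=n}y_\nu^2e^{-py_\nu}\,.
\end{equation}
The probability of the event $\{\inf_\nu y_\nu\ge-y\}$ tends to one as $y\to\infty$. By \eqref{m21},
\eqref{ballot}, and \eqref{stop}, the expectations of the last two sums on this event are at most $C_yn^{-1/2}$
and $C_yn^{1/2}$. Choose $n=o(t)$ so large that $\eps(t)\sqrt t+\log t=o(\sqrt n)$. Then the right hand side of \eqref{err} tends to
zero in probability. Since $b_\nu/t\to0$ uniformly and $\sum z_\nu$ converges, \eqref{claim} follows.

We have $\sum z_\nu\to ZA(\xi)$, $\max z_\nu\to0$, and $|1-u_\nu|\le1$. So $\prod(1-u_\nu)\to e^{-ZA(\xi)}$ in
probability, and by bounded convergence
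\begin{equation}\label{weak}
 \phi\bigl(t,\xi/R(t)\bigr)\to\E e^{-ZA(\xi)}\,.
\end{equation}

{\it Step 4: convergence in $L^1$.} The limit in \eqref{weak} is continuous at $0$, because $\alpha$ is
bounded. By L\'evy's theorem, the densities $R^d\varrho(R\,\cdot,t)$ converge weakly to a probability measure
with this Fourier transform. In particular $A$ is continuous. By \eqref{edge} with $y=\sqrt t-\log|\xi|$,
the function $A$ is a pointwise limit of positive multiples of $1-\phi(t,e^{-ct-\sqrt t}\xi)$. Thus
$e^{-A}$ is the Fourier transform of a limit of compound Poisson laws. By homogeneity this law is $p$-stable.

Steps 1--3 apply to $\phi^0$ as well; note that $0\le1-\phi^0\le|1-\phi|$. They show that $Q_t/R(t)^2$ converges in
law to a variable with Laplace transform $s\mapsto\E\exp(-\alpha^0Zs^{p/2})$, where $\alpha^0>0$. This
function tends to zero at infinity, so the limit law has no atom at $0$. By \eqref{smooth},
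\[
 \lim_{z\to0}\limsup_{t\to\infty}\bigl\|R^d\varrho(R(\cdot+z),t)-R^d\varrho(R\,\cdot,t)\bigr\|_1=0\,,
\]
with a bound that is monotone in $|z|$. Together with tightness, the Kolmogorov-Riesz theorem gives
compactness in $L^1$ along every sequence $t\to\infty$. Hence $R^d\rho_f(R\,\cdot,t)\to\rho_*$ in $L^1$.

For fixed $s$ we have $R(t)/R(t-s)\to e^{cs}$, and so $R(t)^d\rho_f(R(t)\,\cdot,t-s)\to\rho_*^s$ in $L^1$. The
same limit holds for $K*\rho_f$, since $R^dK(R\,\cdot)$ is an approximate identity. The operator
$\mathcal B_s$ commutes with the rescaling. Dominated convergence in \eqref{mild} completes the proof.
\endproof

\section{Convergence to the steady state}\label{sec:conv}

Let $M\ge M_*$, and let $q$ be the minimizer of $\Lambda$ on $[0,2]$. By Theorem \ref{th:masses} we have
$q>1$. Moreover $\Lambda(q)<0$ for $M>M_*$, while $\Lambda(q)=0$ and $q=p<2$ for $M=M_*$.

We first recall the standard construction of the steady state from the series
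$Q=\sum_\nu w_\nu^2\tau_\nu^2\zeta_\nu$. For $M>M_*$, subadditivity gives
$\E Q^{q/2}\le C\sum_nm(q,0)^n<\infty$. For $M=M_*$ we use the main theorem of \cite{BurKol}. It concerns
such series with positive weights $A_1,A_2$ and a positive additive term $B$. Suppose that $\log A_1$ is
nonarithmetic and that, for some $\gamma\in(0,1)$ and some $\delta\in(0,1-\gamma)$,
\[
 \E\sum_jA_j^\gamma=1\,,\qquad\E\sum_jA_j^\gamma\log A_j=0\,,\qquad
 \E\Bigl[B^{\gamma+\delta}+\sum_j\bigl(A_j^{-\delta}+A_j^{\gamma+\delta}\bigr)\Bigr]<\infty\,.
\]
Then the series is finite, and its tail is asymptotic to a positive multiple of $r^{-\gamma}$. This applies with
$A_j=w_j^2$, $B=\tau^2\zeta$, and $\gamma=p/2$.

Let $\varrho_\infty$ be the density of $X_\infty=\sqrt{2Q}\,N$, with $N$ independent of $Q$, and let
$\phi_\infty(\xi)=\E e^{-Q|\xi|^2}$. For $M>M_*$ we have $\E|X_\infty|^q<\infty$. For $M=M_*$,
\begin{equation}\label{tail}
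 \Pr(|X_\infty|>r)\le Cr^{-p}\,,\qquad 1-\phi_\infty(\xi)\sim C_0|\xi|^p\quad\text{as }\xi\to0\,,\qquad C_0>0\,.
\end{equation}
Splitting the series at the root gives
$\phi_\infty(\xi)=\E[\hat K(\tau\xi)\phi_\infty(w_1\xi)\phi_\infty(w_2\xi)]$. Therefore
\[
 f_\infty=\int_0^\infty e^{-Ms}\,\mathcal B_s[\rho_\infty,K*\rho_\infty]\,ds\,,\qquad\rho_\infty=M\varrho_\infty\,,
\]
is a steady state of \eqref{model} with macroscopic density $\rho_\infty$.

\begin{The}\label{th:conv}
Let \eqref{ass} hold.

\noindent a) If $M>M_*$, then $\|f(t)-f_\infty\|_1\le Ce^{\Lambda(q)t}$, where $\Lambda(q)<0$.

\noindent b) If $M=M_*$, then $C^{-1}t^{-1/2}\le\|f(t)-f_\infty\|_1\le Ct^{-1/2}$ for all large $t$.
\end{The}

In particular, for $M>2$ the steady state constructed in \cite{NS} is $f_\infty$, and it is globally
attracting up to translation.\medskip

\begproof
{\it Step 1: the equation for the difference.} Let $D(t)=\varrho(t)-\varrho_\infty$ for $t\ge0$, and $D=0$
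for $t<0$. With independent copies $X_1,X_2$ of $X_\infty$, put
\[
 X=\tau L+w_1X_1+w_2X_2\,,\qquad X^t=B_t+\ind_{\tau\le t}(w_1X_1+w_2X_2)\,.
\]
Both vectors are centered, $X$ has density $\varrho_\infty$, and $X^t=X+\Theta_t$ on $\{\tau\le t\}$. Let
$\mathcal E_t$ be the law of $X^t$ minus the law of $X$. By \eqref{F},
\begin{equation}\label{D}
 \hat D(t,\xi)=\hat{\mathcal E}_t(\xi)+\E\Bigl[e^{-i\xi\cdot B_t}\bigl(\hat D(t-\tau,w_1\xi)\,\phi(t-\tau,w_2\xi)
 +\phi_\infty(w_1\xi)\,\hat D(t-\tau,w_2\xi)\bigr)\Bigr]\,.
\end{equation}
For $a\ge0$ let $\mathcal G_a$ be the Gaussian law with Fourier transform $e^{-a|\xi|^2}$. We claim that, in
total variation norm,
\begin{equation}\label{Et}
 \|\mathcal E_t*\mathcal G_a\|_1\le C\eta(t)(1+a)^{-q/2}\,,\qquad \eta(t)=(1+t)^2e^{-Mt}\,\ind_{t\ge0}\,.
\end{equation}
The term $\tau L$ has a density with gradient of $L^1$ norm $C/\tau$. Hence
$\|\mathcal E_t\|_1\le2e^{-Mt}+C\E[|\Theta_t|/\tau;\,\tau\le t]\le C\eta(t)$, which covers $a\le1$.

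For $a\ge1$ we test $\mathcal E_t$ with $\varphi=\mathcal G_a*\varphi_0$, where $|\varphi_0|\le1$. Since both
vectors are centered, we may subtract from $\varphi$ its first order Taylor polynomial at $0$. Then
\[
 |\nabla\varphi(x)|\le C|x|/a\,,\qquad|\varphi(x)|\le C\min\{|x|/\sqrt a,\,|x|^2/a\}\,.
\]
The event $\tau\le t$ contributes at most $Ca^{-1}\E[|\Theta_t|(1+\tau);\,\tau\le t]\le C\eta(t)/a$. On the event
$\tau>t$, the expectation of $|\varphi(X)|+|\varphi(X^t)|$ given $\tau$ is at most $C(1+\tau)^2a^{-q/2}$. This
uses $\E|X_\infty|^q<\infty$ for $M>M_*$, and \eqref{tail} with $1<p<2$ for $M=M_*$. So \eqref{Et} holds.\smallskip

{\it Step 2: upper bounds after smoothing.} The function $\Delta(t,a)=\|D(t)*\mathcal G_a\|_1\le2$ is
nonincreasing in $a$. Given $\tau$ and $\zeta$, the vector $\tau L$ has law $\mathcal G_{\tau^2\zeta}$.
Dilations of measures, translations, and convolutions with probability measures do not increase the norm.
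Thus \eqref{D} gives
\begin{equation}\label{rec}
 \Delta(t,a)\le C\eta(t)(1+a)^{-q/2}+\E\sum_{j=1,2}\Delta\Bigl(t-\tau,\frac{a+\tau^2\zeta}{w_j^2}\Bigr)\,.
\end{equation}
After $n$ iterations the remainder is at most $2\E\#\{|\nu|=n:b_\nu\le t\}$, which tends to zero. Hence, for $a>0$,
\begin{equation}\label{sum}
 \Delta(t,a)\le C\,\E\sum_\nu\eta(t-b_\nu)\,|w_\nu|^q\,(a+Q^\nu)^{-q/2}\,,\qquad
 Q^\nu=\sum_{\nu'<\nu}w_{\nu'}^2\tau_{\nu'}^2\zeta_{\nu'}\,.
\end{equation}

Let $M>M_*$. The function $e^{-\Lambda(q)t}\,\E\sum_\nu\eta(t-b_\nu)|w_\nu|^q$ is the convolution of
$e^{-\Lambda(q)t}\eta(t)$ with the renewal measure of the probability density
$Me^{-(M+\Lambda(q))s}(|1-s|^q+s^q)$. It is bounded, because $\Lambda(q)>-M$. Therefore
\begin{equation}\label{sup}
 \Delta(t,a)\le Ca^{-q/2}e^{\Lambda(q)t}\,.
\end{equation}

Let $M=M_*$, so that $|w_\nu|=e^{-y_\nu}$. Let $\nu^*\le\nu$ be the first initial segment at which
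$|w|$ is maximal. If $\nu^*$ has a parent $\nu'$, then $|w_{\nu^*}/w_{\nu'}|>1$. This forces
$\tau_{\nu'}\ge|w_{\nu^*}/w_{\nu'}|$, and so $Q^\nu\ge w_{\nu^*}^2\zeta_{\nu'}$. The variables $\zeta$ are
independent of the run times, and $\E\zeta^{-p/2}<\infty$. With $y=\frac12\log_+a$, averaging over them bounds
$(a+Q^\nu)^{-p/2}$ by $Ca^{-p/2}\min\{1,e^{py}|w_{\nu^*}|^{-p}\}$. This bound also holds if $\nu^*=\emptyset$. By
\eqref{sum} and \eqref{m21},
\[
 \Delta(t,a)\le Ca^{-p/2}\sum_{n\ge0}\E\bigl[\eta(t-T_n)\,\Xi_n\bigr]\,,\qquad
 \Xi_n=\min\Bigl\{1,\min_{j\le n}e^{p(y+Y_j)}\Bigr\}\,.
\]
The sum is bounded by \eqref{ren}. Its terms with $n<n_t:=\lfloor\eps_0t\rfloor$ are exponentially small by
\eqref{ld}. For the others we use $\Xi_n\le\Xi_{n_t}$, the Markov property at time $n_t$, and \eqref{ren}. Their
sum is at most $C\E\Xi_{n_t}$, which is $O((1+y)/\sqrt t)$ by \eqref{ballot}. Thus
\begin{equation}\label{crit}
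 \Delta(t,a)\le Ca^{-p/2}\min\Bigl\{1,\frac{1+\log_+a}{\sqrt{1+t}}\Bigr\}\,.
\end{equation}

{\it Step 3: removal of the smoothing.} Let $r(t)=e^{\Lambda(q)t}$ in case a), and $r(t)=(1+t)^{-1/2}$ in case b).
Then $r(t-s)\le r(t)/r(s)$ for $0\le s\le t$, and $\E[1/r(\tau)]<\infty$. Choose $a_0>0$ with
\[
 \E\Bigl[\frac1{r(\tau)}\sum_{j=1,2}\ind_{\tau^2\zeta<a_0w_j^2}\Bigr]\le\frac12\,.
\]
Take $a=0$ in \eqref{rec}, and apply \eqref{sup} or \eqref{crit} whenever $\tau^2\zeta\ge a_0w_j^2$. This gives
\[
 \frac{\Delta(t,0)}{r(t)}\le C+\frac12\sup_{0\le s\le t}\frac{\Delta(s,0)}{r(s)}\,,
\]
and hence $\Delta(t,0)\le Cr(t)$.

Two terms of the series for $Q$ give $Q\ge2\tau|1-\tau|\tau_1\sqrt{\zeta\zeta_1}$. So
$\E Q^{-1/2}<\infty$ and $\nabla\varrho_\infty\in L^1$. The shift by the center of mass is therefore negligible:
\begin{equation}\label{shift}
 \|\rho_f(t)-\rho_\infty\|_1=M\Delta(t,0)+O(e^{-Mt})\,.
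\end{equation}
Both upper bounds now follow from \eqref{mild}:
\[
 \|f(t)-f_\infty\|_1\le2Me^{-Mt}+2M\int_0^te^{-Ms}\|\rho_f(t-s)-\rho_\infty\|_1\,ds\le Cr(t)\,.
\]

{\it Step 4: the lower bound for $M=M_*$.} Fix a unit vector $\theta$. Let $\xi=e^{-y}\theta$ and
$U(t,y)=e^{py}\re\hat D(t,\xi)$. We have $|\hat D(t,\xi)|\le\min\{\Delta(t,0),\,e\Delta(t,|\xi|^{-2})\}$, and so
\begin{equation}\label{Db}
 e^{py}|\hat D(t,\xi)|\le C\min\Bigl\{1,\frac{1+y_+}{\sqrt{1+t}},\frac{e^{py}}{\sqrt{1+t}}\Bigr\}\,.
\end{equation}
With \eqref{tail}, this gives $|1-\phi|+|1-\phi_\infty|\le C|\xi|^p$. In \eqref{D} we replace the factors
$e^{-i\xi\cdot B_t}$, $\phi$, $\phi_\infty$ by $1$ and collect the errors in a term $g$. By \eqref{B} and \eqref{Db},
\begin{equation}\label{Ucrit}
 U=PU+h+g\,,\qquad h=e^{py}\re\hat{\mathcal E}_t(\xi)\,,\qquad|g|\le C(1+t)^{-1/2}e^{-\delta|y|}\,.
\end{equation}
By \eqref{Et}, $|h|\le C\eta(t)\min\{1,e^{py}\}$. For fixed $t$,
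\[
 \re\hat{\mathcal E}_t(\xi)=\E\bigl[1-\phi_\infty(w_1\xi)\phi_\infty(w_2\xi);\,\tau>t\bigr]+O(|\xi|^2)\,.
\]
So $h$ is a step source with $h_\infty(t)=C_0\E[|w_1|^p+|w_2|^p;\,\tau>t]>0$. By Lemma \ref{lem:asy} b),
$U(t,y)=\alpha\Phi_{1/2}(y/\sqrt t)+o(1)$ uniformly in $y$, with $\alpha>0$.

It remains to pass to a fixed frequency. Fix $y\ge0$ and $0<\eps\le\eps_0$, and let $n=\lfloor\eps t\rfloor$.
Iterating \eqref{Ucrit} up to the stopping time $\varsigma\wedge n$ gives
\[
 U(t,y)=\E\,U(t-T_{\varsigma\wedge n},y+Y_{\varsigma\wedge n})+\E\sum_{j<\varsigma\wedge n}(h+g)(t-T_j,y+Y_j)\,.
\]
By \eqref{ld}, up to an exponentially small error, all times in this formula lie in $[3t/4,t]$. By
\eqref{ballot} and \eqref{Db}, the sum and the event $\varsigma\le n$ then contribute at most $Ct^{-1/2}$ in
modulus, with $C$ independent of $y$ and $\eps$. Since $\Phi_{1/2}$ is nondecreasing and
$\Pr(\varsigma>n)=O(t^{-1/2})$, the event $\varsigma>n$ contributes at least
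\[
 \alpha\,\E\bigl[\Phi_{1/2}\bigl((y+Y_n)/\sqrt t\bigr);\,\varsigma>n\bigr]-o(t^{-1/2})\,.
\]
With $\Phi_{1/2}(z)\ge z-Cz^2$ and \eqref{stop} we arrive at
\[
 \liminf_{t\to\infty}\sqrt t\,U(t,y)\ge\alpha y-C(1+y)\sqrt\eps-C\,.
\]
This is positive for large $y$ and small $\eps$. Hence $\Delta(t,0)\ge|\hat D(t,e^{-y}\theta)|\ge\delta t^{-1/2}$
for large $t$. Since $\|f(t)-f_\infty\|_1\ge\|\rho_f(t)-\rho_\infty\|_1$, the lower bound follows from \eqref{shift}.
\endproof

\end{document}
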